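\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cst}{C$^*$}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\otp}{\mathbin{\dot{\otimes}}}
\newcommand{\la}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newenvironment{demo}{\par\medskip\noindent\textbf{Proof :}\ \ }%
{\hfill\rule{2mm}{2mm}\par\bigskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{result}[definition]{Result}

\begin{document}

\begin{center}
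{\Large\bf The construction of regular \cst-valued weights\\
by the parallelogram law.}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
We give a short proof of Kustermans' construction theorem for regular
\cst-valued weights, including the unitarity of the canonical isometry on
which it rests. The passage to Hilbert spaces and the weak compactness
argument of the original proof are replaced by one application of the
parallelogram law in the given Hilbert \cst-module. The two theorems on tensor
products of regular \cst-valued weights are derived as applications.

\section*{Introduction.}

Operator valued weights between von Neumann algebras go back to Haagerup
\cite{Haa}. Kustermans developed a \cst-algebraic counterpart in \cite{Kus},
with the slices of Haar weights on quantum groups in mind. The central result
of that paper is a construction theorem. It starts from a closed linear mapping
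$\la$, defined on a dense left ideal $N$ of a \cst-algebra $A$, whose values
are operators from a \cst-algebra $B$ into a Hilbert $B$-module $E$. If $\la$
has a truncating net $(u_i)$, then $\vfi(c^*a)=\la(c)^*\la(a)$ defines a
regular \cst-valued weight.

\medskip

The difficulty is to recognize the elements of $N$. One knows that
$b^*\rho(a^*a)b$ converges in $B$ as $\rho$ increases through the completely
positive mappings dominated by $\la$, and one has to conclude that
$\la(au_i)b$ converges in $E$. In the scalar case, which is due to Verding
(see \cite{Verd} and section 3 of \cite{KMS}), the weak compactness of balls in
a Hilbert space is available. In a Hilbert \cst-module it is not.

Kustermans therefore builds a second module $M(A)\otp D$ and an isometry $U$
from $E$ into it. He localizes both modules at every positive functional of
$B$ and uses weak compactness to make the localized isometries surjective.
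Three auxiliary families of operators then lead back to the surjectivity of $U$
itself. This is proposition 6.23 of \cite{Kus}, which he singles out as a
major result, and the argument occupies items 6.4 to 6.26. (Numbers and
comparisons refer to the preprint version.) Slices and tensor products of
scalar weights were later treated directly in \cite{KV}, but we know of no
other proof of the general theorem.

\medskip

We will show directly that $\xi_i=\la(au_i)b$ is a Cauchy net. By the
parallelogram law, it is enough to bound
$\langle\xi_i+\xi_j,\xi_i+\xi_j\rangle$ from below, and every dominated mapping
$\rho$ provides such a bound. This is the classical argument for the
Radon--Riesz property of uniformly convex spaces, carried out in the order of
$B$. The unitarity of $U$ is then a consequence of the argument and no longer a
step in it.

\medskip

Section 1 contains the definitions and the theorem. In section 2 we set up the
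basic operators. These are the operators of \cite{Kus}, but we prove everything
that we need about them. The parallelogram argument is in section 3, and the
theorem follows in section 4. Section 5 deals with tensor products and is not
needed for the theorem. Two elementary lemmas are proved in an appendix. No
result of \cite{Kus} is assumed.

\bigskip

Our conventions are the following. Hilbert \cst-modules (see \cite{Lan}) are
right modules, with inner product linear in the first variable, and we write
$|\xi|^2=\langle\xi,\xi\rangle\in B^+$. A set is called total if its linear span
is dense. The linear and the adjointable mappings from $B$ into $E$ form the
spaces $L(B,E)$ and $\cL(B,E)$, and $\cL(B)=M(B)$. Strong convergence means
pointwise norm convergence. For $T\in\cL(E)^+$ we have $T^2\leq\|T\|\,T$, so
\begin{equation}\label{eq:pos}
\|T\xi\|^2\leq\|T\|\,\|\langle T\xi,\xi\rangle\| .
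\end{equation}
A completely positive mapping from $A$ into $M(B)$ is strict if it is strictly
continuous on bounded sets. Such mappings, and non-degenerate
$^*$-homomorphisms $\pi:A\to\cL(E)$, are extended to $M(A)$ without change of
notation. The commutant $\pi(A)'$ is taken in $\cL(E)$.

\section{Regular \cst-valued weights and the construction theorem.}

The definitions in this section are those of \cite{Kus}. Throughout, $A$ and
$B$ are \cst-algebras. Recall that a hereditary cone $P$ in $A^+$ determines a
left ideal $N=\{a\in A\mid a^*a\in P\}$, that $\operatorname{span}P$ equals
$N^*N=\operatorname{span}\{c^*a\mid a,c\in N\}$, and that the positive part of
this space is $P$.

\begin{definition}
With $P$ and $N$ as above, a linear mapping $\vfi:N^*N\to M(B)$ is a
\cst-valued weight if $\sum_{k,l}b_l^*\,\vfi(a_l^*a_k)\,b_k\geq0$ for all finite
families $a_k\in N$, $b_k\in B$. We write $\cM_\vfi^+=P$ and $\cN_\vfi=N$.

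A KSGNS-construction $(E,\la,\pi)$ for $\vfi$ consists of a Hilbert $B$-module
$E$, a linear mapping $\la:N\to\cL(B,E)$ with $\la(N)B$ total, and a
$^*$-homomorphism $\pi:A\to\cL(E)$, such that $\la(c)^*\la(a)=\vfi(c^*a)$ and
$\pi(x)\la(a)=\la(xa)$ for $a,c\in N$ and $x\in A$.
\end{definition}

From now on, $E$ is a Hilbert $B$-module, $N$ is an arbitrary dense left ideal
of $A$, and $\la:N\to L(B,E)$ is a linear mapping such that $\la(N)B$ is total.

\begin{notation}
We denote by $\cH$ the cone of strict completely positive mappings
$\rho:A\to M(B)$ for which there is an operator $T_\rho\in\cL(E)^+$ with
\[
d^*\rho(c^*a)\,b=\langle T_\rho\la(a)b,\la(c)d\rangle
\qquad(a,c\in N,\ b,d\in B).
\]
We write $\rho\leq\eta$ if $T_\rho\leq T_\eta$, and we put
\[
\cF=\{\rho\in\cH\mid\|T_\rho\|\leq1\},\qquad
\cG=\{\rho\in\cH\mid\|T_\rho\|<1\}.
\]
\end{notation}

By density, $\rho$ and $T_\rho$ determine each other, and $\rho\leq\eta$ implies
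$\rho(x)\leq\eta(x)$ for all $x\in M(A)^+$. The set $\cG$ will serve as an index
set. Corollary \ref{cor:dir} shows that it is directed in all the cases that we
consider.

\begin{definition}
A truncating net for $\la$ is a net $(u_i)_{i\in I}$ in the unit ball of $M(A)$
with the following properties.
\begin{enumerate}
\item For every $i$ we have $Nu_i\subseteq N$, and there is a contraction
$S_i\in\cL(E)$ with $S_i\la(a)=\la(au_i)$ for $a\in N$.
\item For every $i$ there is $\rho_i\in\cH$ with $T_{\rho_i}=S_i^*S_i$.
\item $u_i\to1$ strictly and $S_i\to1$ strongly.
\end{enumerate}
\end{definition}

\begin{definition}
Consider a \cst-valued weight $\vfi$ with $\cN_\vfi$ dense, and form $\cG$ from
a KSGNS-construction $(E,\la,\pi)$. The weight is lower semi-continuous if
$\cM_\vfi^+$ consists exactly of the $x\in A^+$ for which
$(\rho(x))_{\rho\in\cG}$ converges strictly, and the limit is $\vfi(x)$. It is
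regular if moreover $\la$ has a truncating net.
\end{definition}

Our aim is the following theorem. Its first part is the content of items 6.27
to 6.32 of \cite{Kus}, and its second part is proposition 6.23.

\begin{theorem}[Kustermans]\label{thm:main}
Suppose that $\la$ has a truncating net $(u_i)_{i\in I}$ and is closed for the
norm topology on $A$ and the strong topology on $L(B,E)$.
\begin{enumerate}
\item Every $\la(a)$ is adjointable, and $\vfi(c^*a)=\la(c)^*\la(a)$ defines a
regular \cst-valued weight with $\cN_\vfi=N$. It has a KSGNS-construction
$(E,\la,\pi)$ with $\pi$ non-degenerate.
\item Consider a dense right ideal $D$ of $B$. Let $\cN_D$ be the set of
$a\in M(A)$ such that $(d^*\rho(a^*a)d)_{\rho\in\cG}$ converges for every
$d\in D$. Then $\cN_D$ is a vector space containing $N$, and
\[
\langle a_1\ot d_1,a_2\ot d_2\rangle=\lim_{\rho\in\cG}\,d_2^*\,\rho(a_2^*a_1)\,d_1
\]
is a semi-inner product on the $B$-module $\cN_D\od D$. Let $M(A)\otp D$ be its
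separated completion and $a\otp d$ the class of $a\ot d$. There is a unitary
$U:E\to M(A)\otp D$ with $U\la(a)d=a\otp d$ for $a\in N$ and $d\in D$.
\end{enumerate}
\end{theorem}

\section{The operators associated with a truncating net.}\label{sec:op}

In this section and the next, we fix a truncating net $(u_i)_{i\in I}$ for
$\la$. We do not assume that $\la$ is closed. Put $T_i=S_i^*S_i$. Since
$\langle(1-T_i)\xi,\xi\rangle=|\xi|^2-|S_i\xi|^2\to0$, inequality
\eqref{eq:pos} shows that $T_i\to1$ strongly.

\begin{result}\label{res:adj}
Every $\la(a)$ is adjointable, and there is a linear mapping
$\vfi:N^*N\to M(B)$ with $\vfi(c^*a)=\la(c)^*\la(a)$ for $a,c\in N$.
\end{result}
\begin{demo}
Each $S_i\la(a)$ is bounded, because $|S_i\la(a)b|^2=b^*\rho_i(a^*a)b$. As
$\|S_i\la(a)b\|\leq\|\la(a)b\|$, the uniform boundedness principle shows that
their strong limit $\la(a)$ is bounded. The vectors $T_i\la(c)d$ form a total
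set, and $\langle\la(a)b,T_i\la(c)d\rangle=d^*\rho_i(c^*a)b$. So $\la(a)$ is
adjointable by lemma \ref{lem:A1}. Now $\rho_i(c^*a)=\la(c)^*T_i\la(a)$ converges
strictly to $\la(c)^*\la(a)$, and we put $\vfi(x)=\lim_i\rho_i(x)$ for
$x\in N^*N$.
\end{demo}

\begin{result}\label{res:pi}
There is a unique $^*$-homomorphism $\pi:A\to\cL(E)$ with
$\pi(x)\la(a)=\la(xa)$ for $x\in A$, $a\in N$. It is non-degenerate, and
$\pi(A)'$ contains every $S_i$ and every $T_\rho$.
\end{result}
\begin{demo}
For a unitary $u$ in the unitization of $A$ we have
$\la(uc)^*\la(ua)=\vfi(c^*a)$, so $\la(a)b\mapsto\la(ua)b$ extends to a linear
isometry of $E$. Every $x\in A$ is a linear combination of such unitaries, which
gives a bounded operator $\pi(x)$ as required. Clearly $\pi$ is linear and
multiplicative, and $\pi(x)^*=\pi(x^*)$ because $c^*(xa)=(x^*c)^*a$. Applying
$\rho$ to the same identity gives $T_\rho\in\pi(A)'$, while $(xa)u_i=x(au_i)$
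gives $S_i\in\pi(A)'$.

Take an approximate unit $(e_k)$ of $A$ and $a\in N$, and put $c_k=e_ka-a$. Then
$\|(\pi(e_k)-1)S_i\la(a)\|^2=\|\rho_i(c_k^*c_k)\|\to0$. The vectors $S_i\la(a)b$
form a total set, so $\pi$ is non-degenerate.
\end{demo}

The next lemma uses the approximate unit argument of theorem 5.6 of \cite{Lan}
and proposition 2.5 of \cite{Kus}. We allow an inequality in the hypothesis, so
that the lemma also yields the directedness of $\cG$.

\begin{lemma}\label{lem:v}
Consider $S\in\pi(A)'$ such that $S^*S\leq T_\eta$ for some $\eta\in\cH$. Then
there is a unique $v\in\cL(B,E)$ with $S\la(a)=\pi(a)v$ for $a\in N$. The mapping
$\rho=v^*\pi(\cdot)v$ belongs to $\cH$, and $T_\rho=S^*S$.
\end{lemma}
\begin{demo}
Since $N$ is dense, it contains a bounded net $(e_k)$ converging strictly to $1$.
For $c\in N$ and $b\in B$ we have
\[
\|S\la(c)b\|^2\leq\|b^*\eta(c^*c)b\| .
\]
Taking $c=e_k$ and $c=e_k-e_l$, we see that $(S\la(e_k))$ is bounded and strongly
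Cauchy. Let $v$ be its strong limit. Taking $c=ae_k-a$ with $a\in N$, we get
$\pi(a)vb=\lim_kS\la(ae_k)b=S\la(a)b$. Hence
$\langle vb,\pi(a^*)\xi\rangle=(\la(a)^*S^*\xi)^*\,b$ for $\xi\in E$, and $v$ is
adjointable by lemma \ref{lem:A1}. As $\pi$ is non-degenerate, $v$ is unique and
$\rho$ is strict. Finally, $\rho(c^*a)=\la(c)^*S^*S\la(a)$ for $a,c\in N$.
\end{demo}

\begin{notation}
We write $w_i$ for the operator $v$ belonging to $S=S_i$, and $v_\rho$ for the
one belonging to $S=T_\rho^{1/2}$. So we have for $a\in M(A)$ and $b\in B$ that
\begin{equation}\label{eq:norm}
|\pi(a)w_ib|^2=b^*\rho_i(a^*a)b,\qquad|\pi(a)v_\rho b|^2=b^*\rho(a^*a)b .
\end{equation}
\end{notation}

The choice of $T$ in the next proof is the usual one from weight theory, as in
\cite{Verd} and \cite{Kus}.

\begin{corollary}\label{cor:dir}
The set $\cG$ is directed.
\end{corollary}
\begin{demo}
Given $\eta_1,\eta_2\in\cG$, put $R_r=T_{\eta_r}(1-T_{\eta_r})^{-1}$ and
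$T=1-(1+R_1+R_2)^{-1}$. Then $T\in\pi(A)'$ and $\|T\|<1$. For $r=1,2$ and a
suitable constant $C$ we have
\[
T_{\eta_r}=1-(1+R_r)^{-1}\leq T\leq R_1+R_2\leq T_{C(\eta_1+\eta_2)} .
\]
Lemma \ref{lem:v} with $S=T^{1/2}$ gives $\rho\in\cG$ with $T_\rho=T$.
\end{demo}

\section{A convergence criterion.}\label{sec:conv}

For $a\in M(A)$ and $b\in B$, the net $(\pi(a)w_ib)_{i\in I}$ need not converge.
It always does so after one of the operators $S$ has been applied.

\begin{lemma}\label{lem:key}
Consider $S$ and $v$ as in lemma \ref{lem:v}. Then $S\,\pi(a)w_ib\to\pi(a)vb$ for
all $a\in M(A)$ and $b\in B$.
\end{lemma}
\begin{demo}
For $c\in N$ we have $\pi(c)Sw_i=S\la(cu_i)=\pi(c)\pi(u_i)v$, so
$Sw_i=\pi(u_i)v$. Hence $S\pi(a)w_ib=\pi(a)\pi(u_i)vb$, and $\pi(u_i)\to1$
strongly.
\end{demo}

Call an increasing net $(\eta_k)_{k\in K}$ in $\cF$ \emph{exhausting} if every
$\lambda\rho_i$, with $i\in I$ and $0\leq\lambda<1$, lies below some $\eta_k$.
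The set $\cG$, indexed by itself, is an example, and it is the only one needed
for theorem \ref{thm:main}. For any exhausting net,
\begin{equation}\label{eq:one}
T_{\eta_k}\to1\quad\text{strongly.}
\end{equation}
Indeed, for fixed $\xi$, $i$ and $\lambda$ we eventually have
$0\leq\langle(1-T_{\eta_k})\xi,\xi\rangle\leq|\xi|^2-\lambda|S_i\xi|^2$. The right
hand side can be made arbitrarily small, and \eqref{eq:pos} applies.

\medskip

We now come to the main step.

\begin{proposition}\label{prop:conv}
Consider $a\in M(A)$, $b\in B$ and an exhausting net $(\eta_k)_{k\in K}$. The
following conditions are equivalent.
\begin{enumerate}
\item The net $(\pi(a)w_ib)_{i\in I}$ converges in $E$.
\item The net $(b^*\eta_k(a^*a)b)_{k\in K}$ converges in $B$.
\end{enumerate}
\end{proposition}
\begin{demo}
Put $\xi_i=\pi(a)w_ib$, and $q(\rho)=b^*\rho(a^*a)b$ for $\rho\in\cF$. By lemma
\ref{lem:key} and \eqref{eq:norm}, the net $(T_\rho^{1/2}\xi_i)_{i\in I}$
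converges to a vector $\zeta_\rho$ with $|\zeta_\rho|^2=q(\rho)$.

If $\xi_i\to\xi$, we get $q(\eta_k)=\langle T_{\eta_k}\xi,\xi\rangle$, which
converges to $|\xi|^2$ by \eqref{eq:one}.

Conversely, suppose that the increasing net $(q(\eta_k))$ converges to $x$. Then
$\lambda q(\rho_i)\leq x$ for $0\leq\lambda<1$, so $|\xi_i|^2=q(\rho_i)\leq x$ for
all $i$. Fix $\rho\in\cF$. The parallelogram law and $T_\rho\leq1$ give
\[
0\leq|\xi_i-\xi_j|^2=2|\xi_i|^2+2|\xi_j|^2-|\xi_i+\xi_j|^2
\leq4x-|T_\rho^{1/2}\xi_i+T_\rho^{1/2}\xi_j|^2 .
\]
Along $I\times I$, the right hand side converges in norm to $4x-4q(\rho)$.
Therefore
\[
\limsup_{i,j}\|\xi_i-\xi_j\|^2\leq4\,\|x-q(\rho)\| .
\]
With $\rho=\eta_k$ this bound becomes arbitrarily small, so $(\xi_i)$ is Cauchy.
\end{demo}

\begin{definition}
For $a\in M(A)$, let $D_a$ be the set of $b\in B$ satisfying these conditions.
We put $\la(a)b=\lim_i\pi(a)w_ib$ for $b\in D_a$.
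\end{definition}

For $a\in N$ we have $\pi(a)w_i=S_i\la(a)$, so $D_a=B$ and $\la(a)$ keeps its
meaning. By lemma \ref{lem:key}, every pair $S,v$ as in lemma \ref{lem:v}
satisfies
\begin{equation}\label{eq:ext}
S\la(a)b=\pi(a)vb\qquad(a\in M(A),\ b\in D_a).
\end{equation}

\begin{corollary}\label{cor:inner}
Consider $a_1,a_2\in M(A)$, $b_1\in D_{a_1}$, $b_2\in D_{a_2}$ and an exhausting
net $(\eta_k)$. Then $b_2^*\,\eta_k(a_2^*a_1)\,b_1$ converges to
$\langle\la(a_1)b_1,\la(a_2)b_2\rangle$.
\end{corollary}
\begin{demo}
For $\rho\in\cF$, equation \eqref{eq:ext} gives
\[
b_2^*\,\rho(a_2^*a_1)\,b_1=\langle\pi(a_1)v_\rho b_1,\pi(a_2)v_\rho b_2\rangle
=\langle T_\rho\la(a_1)b_1,\la(a_2)b_2\rangle .
\]
Now use \eqref{eq:one}.
\end{demo}

\section{The proof of the construction theorem.}

We now assume in addition that $\la$ is closed. This is used only in the next
lemma, and in the same way as in \cite{Kus}.

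\begin{lemma}\label{lem:dom}
An element $a\in A$ belongs to $N$ if and only if $D_a=B$.
\end{lemma}
\begin{demo}
One implication was noted above. For the other, take a sequence $(a_n)$ in $N$
converging to $a$. Then $a_nu_i\to au_i$ and
$\la(a_nu_i)=\pi(a_n)w_i\to\pi(a)w_i$. So $(au_i,\pi(a)w_i)$ lies in the graph of
$\la:N\to L(B,E)$ for every $i$. The first component converges to $a$ in norm.
If $D_a=B$, the second converges strongly, and so $a\in N$.
\end{demo}

\noindent\textbf{Proof of theorem \ref{thm:main} :}
\begin{enumerate}
\item Let $P$ be the cone of all $x\in A^+$ such that
$(b^*\rho(x)b)_{\rho\in\cG}$ converges for every $b\in B$. If $0\leq y\leq x$ and
$\rho\leq\eta$, then
\[
0\leq b^*(\eta-\rho)(y)\,b\leq b^*(\eta-\rho)(x)\,b ,
\]
so $P$ is hereditary by the Cauchy criterion. Proposition \ref{prop:conv} and
lemma \ref{lem:dom} say that $N=\{a\in A\mid a^*a\in P\}$. The mapping $\vfi$ of
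result \ref{res:adj} satisfies
\[
\sum_{k,l}b_l^*\,\vfi(a_l^*a_k)\,b_k=\Bigl|\sum_k\la(a_k)b_k\Bigr|^2\geq0 .
\]
So it is a \cst-valued weight with $\cM_\vfi^+=P$ and $\cN_\vfi=N$, and result
\ref{res:pi} provides the KSGNS-construction $(E,\la,\pi)$.

By lemma \ref{lem:A2}, $P$ is the set of $x\in A^+$ for which
$(\rho(x))_{\rho\in\cG}$ converges strictly. For $x\in P$ and $a=x^{1/2}$, the
limit of $\rho(x)=\la(a)^*T_\rho\la(a)$ is $\vfi(x)$ by \eqref{eq:one}. Hence
$\vfi$ is lower semi-continuous. It is regular because $(u_i)$ is a truncating
net.

\item By proposition \ref{prop:conv}, $\cN_D=\{a\in M(A)\mid D\subseteq D_a\}$.
This is a vector space containing $N$, and $W(a\ot d)=\lim_i\pi(a)w_id=\la(a)d$
defines a $B$-linear mapping $W:\cN_D\od D\to E$. By corollary \ref{cor:inner},
the limit in the statement exists and equals
$\langle W(a_1\ot d_1),W(a_2\ot d_2)\rangle$. So it is a semi-inner product, and
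$W$ induces a mapping from $M(A)\otp D$ into $E$ which preserves inner products.
The range of this mapping is closed and contains the total set $\la(N)D$. It is
therefore unitary, and its inverse is $U$. \hfill\rule{2mm}{2mm}
\end{enumerate}

\begin{remark}\label{rem:graph}\rm
When $D_a$ is dense, definition 7.16 of \cite{Kus} introduces $\la(a)b$ as the
limit of $(\pi(a)v_\rho b)_{\rho\in\cG}$, wherever that exists. This is the same
operator as ours. If the limit exists, then $b\in D_a$ by \eqref{eq:norm}. If
$b\in D_a$, then $\pi(a)v_\rho b=T_\rho^{1/2}\la(a)b\to\la(a)b$.

Moreover, \eqref{eq:ext} and $S_i\to1$ show for $a\in M(A)$, $b\in B$ and
$\xi\in E$ that
\begin{equation}\label{eq:graph}
b\in D_a\text{ and }\la(a)b=\xi\quad\Leftrightarrow\quad
S_i\xi=\pi(a)w_ib\text{ for all }i\in I .
\end{equation}
In particular, every $\la(a)$ is a closed operator. None of this uses the
closedness of $\la$.
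\end{remark}

\section{An application to tensor products.}

For $r=1,2$, we fix a regular \cst-valued weight $\vfi_r$ from $A_r$ into
$M(B_r)$, a KSGNS-construction $(E_r,\la_r,\pi_r)$ and a truncating net
$(u^r_i)_{i\in I_r}$. Sections \ref{sec:op} and \ref{sec:conv} apply to $\la_r$,
and we write $S^r_i$, $w^r_i$, $\rho^r_i$, $\cG_r$ for the associated objects.
Tensor products of \cst-algebras are minimal. We put $A=A_1\ot A_2$,
$B=B_1\ot B_2$, $E=E_1\ot E_2$ and $\pi=\pi_1\ot\pi_2$. For $i\in I_1\times I_2$ we
put $u_i=u^1_{i_1}\ot u^2_{i_2}$, and we define $S_i$ and $w_i$ likewise.

\medskip

Let $\Gamma$ be the norm-strong closure of the graph of $\la_1\od\la_2$ in
$A\times L(B,E)$. For $(c,t)\in\Gamma$ and $x\in A$ we have
\[
S_it=\pi(c)w_i,\qquad(cu_i,S_it)\in\Gamma,\qquad(xc,\pi(x)t)\in\Gamma ,
\]
because these relations hold for elementary tensors and pass to sums and limits.
By the first one, $c=0$ forces $t=0$. So $\Gamma$ is the graph of a closed mapping
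$\la$ on a dense left ideal $N$, and $(u_i)$ is a truncating net for $\la$, with
$\rho_i=w_i^*\pi(\cdot)w_i=\rho^1_{i_1}\ot\rho^2_{i_2}$. The regular \cst-valued
weight given by theorem \ref{thm:main} is the tensor product
$\vfi=\vfi_1\ot\vfi_2$ of \cite{Kus}.

As there, $\overline{\cM}_\vfi^+$ denotes the set of $c\in M(A)^+$ such that
$(b^*\rho(c)b)_{\rho\in\cG}$ converges for all $b\in B$. On its span
$\overline{\cM}_\vfi$, one defines $\vfi(c)$ as the strict limit of
$(\rho(c))_{\rho\in\cG}$. The next two results are theorems 8.11 and 8.24 of
\cite{Kus}.

\begin{theorem}
An element $c\in M(A)^+$ belongs to $\overline{\cM}_\vfi^+$ if and only if the net
$(b^*(\om_1\ot\om_2)(c)\,b)_{\om\in\cG_1\times\cG_2}$ converges for all $b\in B$.
For every $c\in\overline{\cM}_\vfi$, the net
$((\om_1\ot\om_2)(c))_{\om\in\cG_1\times\cG_2}$ converges strictly to $\vfi(c)$.
\end{theorem}
\begin{demo}
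With $v=v_{\om_1}\ot v_{\om_2}$ we have $\om_1\ot\om_2=v^*\pi(\cdot)v$. Passing to
limits as above, we get $(T_{\om_1}\ot T_{\om_2})^{1/2}\la(a)=\pi(a)v$ for
$a\in N$. So $\om_1\ot\om_2$ belongs to $\cG$, with operator
$T_{\om_1}\ot T_{\om_2}$. These mappings form an increasing net. It is exhausting
because $\lambda\rho_i=\lambda^{1/2}\rho^1_{i_1}\ot\lambda^{1/2}\rho^2_{i_2}$.

Take $c\in M(A)^+$ and apply proposition \ref{prop:conv} and corollary
\ref{cor:inner} to $c^{1/2}$. They show that $b^*(\om_1\ot\om_2)(c)b$ converges if
and only if $b^*\rho(c)b$ does, and that the limits agree. Lemma \ref{lem:A2} and
linearity finish the proof.
\end{demo}

For the last theorem we use the following facts about regular operators between
Hilbert \cst-modules (chapters 9 and 10 of \cite{Lan}, see also \cite{Reg}). If
$t$ is regular, then so is $t^*$, and $t^{**}=t$. If $t_1$ and $t_2$ are regular,
then the closure $t_1\ot t_2$ of $t_1\od t_2$ is regular, and its adjoint is
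$t_1^*\ot t_2^*$. In particular, $(t_1^*\od t_2^*)^*=t_1\ot t_2$.

\begin{theorem}
Consider $a_r\in M(A_r)$ such that $t_r=\la_r(a_r)$ is a regular operator
$(r=1,2)$. Then $\la(a_1\ot a_2)$ equals the regular operator $t_1\ot t_2$.
\end{theorem}
\begin{demo}
By its definition, the closed operator $\la(a_1\ot a_2)$ extends $t_1\od t_2$, and
hence $t_1\ot t_2$. For the reverse inclusion, consider the following subsets of
$B_r\times E_r$:
\begin{align*}
Z_r&=\{\,((w^r_i)^*\pi_r(a_r^*)\theta,\,(S^r_i)^*\theta)\mid i\in I_r,\ \theta\in E_r\,\},\\
Z_r'&=\{\,(t_r^*\zeta,\,\zeta)\mid\zeta\in D(t_r^*)\,\}.
\end{align*}
Suppose that $(b',\xi')\in B_r\times E_r$ satisfies
$\langle\xi',\zeta\rangle=y^*b'$ for all $(y,\zeta)\in Z_r$. By \eqref{eq:graph} it
lies in the graph of $t_r$, so it satisfies the same equation on $Z_r'$.

Now take $(b,\xi)$ in the graph of $\la(a_1\ot a_2)$. By \eqref{eq:graph},
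\begin{equation}\label{eq:slice}
\langle\xi,\zeta_1\ot\zeta_2\rangle=(y_1\ot y_2)^*\,b
\end{equation}
for $(y_r,\zeta_r)\in Z_r$. Fix $(y_2,\zeta_2)\in Z_2$ and a state $\psi$ of $B_2$.
The slice mapping $\sigma(\xi_1\ot\xi_2)=\psi(\langle\xi_2,\zeta_2\rangle)\,\xi_1$
satisfies
$\langle\sigma(\cdot),\zeta_1\rangle=(\iota\ot\psi)(\langle\,\cdot\,,\zeta_1\ot\zeta_2\rangle)$,
so it is bounded and extends to $E$. Applying $\iota\ot\psi$ turns
\eqref{eq:slice} into
\[
\langle\sigma(\xi),\zeta_1\rangle=y_1^*\,(\iota\ot\psi)((1\ot y_2^*)b) .
\]
By the previous paragraph, this equation passes from $Z_1$ to $Z_1'$. The mappings
$\iota\ot\psi$ separate the points of $B$, so \eqref{eq:slice} holds on
$Z_1'\times Z_2$. The same argument in the second variable extends it to
$Z_1'\times Z_2'$. This means that $(b,\xi)$ lies in the graph of
$(t_1^*\od t_2^*)^*=t_1\ot t_2$.
\end{demo}

\section{Appendix : Two elementary lemmas.}

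Both lemmas are standard. The second also appears in the first appendix of
\cite{Kus}.

\begin{lemma}\label{lem:A1}
Consider a Hilbert $B$-module $E$ and a bounded linear mapping $t:B\to E$. Suppose
that for every $\xi$ in a total subset of $E$ there is $z\in B$ with
$\langle tb,\xi\rangle=z^*b$ for all $b\in B$. Then $t$ is adjointable.
\end{lemma}
\begin{demo}
The vectors $\xi$ with this property form a dense subspace, on which $z$ is unique
and depends linearly on $\xi$. Taking $b=z$ gives $\|z\|\leq\|t\|\,\|\xi\|$. The
continuous extension of $\xi\mapsto z$ is an adjoint for $t$.
\end{demo}

\begin{lemma}\label{lem:A2}
An increasing net $(x_k)$ in $M(B)^+$ converges strictly if and only if
$(b^*x_kb)$ converges for every $b\in B$.
\end{lemma}
\begin{demo}
Suppose that the latter condition holds. Then $\sup_k\|x_k^{1/2}b\|<\infty$ for
every $b$, so $C=\sup_k\|x_k\|$ is finite by the uniform boundedness principle.
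For $l\geq k$, inequality \eqref{eq:pos} gives
$\|(x_l-x_k)b\|^2\leq C\,\|b^*(x_l-x_k)b\|$. So the selfadjoint net $(x_k)$ is
strictly Cauchy, and $M(B)$ is strictly complete. The converse is clear.
\end{demo}

\end{document}
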